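\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{\bf\large Global dynamics of competition in a closed river with decreasing resources: the Lam--Liu--Lou conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study species that compete in a closed river, are carried by the same current, and differ only in their diffusion rates. For a resource that decreases downstream, Lam, Liu and Lou conjectured that one critical advection rate separates two regimes: below it a finite diffusion rate excludes every other rate, and above it the faster diffuser always wins. We show that both regimes exist when the resource has negative slope, but that the dichotomy is false. For small advection rate $\alpha$, a unique diffusion rate, of order $\alpha^{4/3}$, globally excludes every other rate in pairwise competition. If $\alpha$ is at least the total resource, the fastest diffuser excludes any number of competitors, and the constant in this condition is optimal. However, for every strictly convex decreasing profile of small contrast, there are advection rates at which neither alternative holds.
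\end{abstract}

\section{Introduction}
In a closed habitat that varies in space but not in time, the slower of two otherwise identical diffusers wins \cite{DHMP,Has}. A current can reverse this outcome, because diffusion is then the only way to return upstream. A standard model for $N$ species in a closed river is
\begin{equation}\label{m}
\begin{cases}
(u_i)_t=\big(d_i(u_i)_x-\alpha u_i\big)_x+u_i\big(r(x)-U\big),&0<x<L,\ t>0,\\
d_i(u_i)_x-\alpha u_i=0,&x=0,L,\ t>0,
\end{cases}
\end{equation}
for $i=1,\dots,N$. Here $U=u_1+\dots+u_N$ is the total density, $d_i>0$ is the diffusion rate of species $i$, $\alpha>0$ is the speed of the current, and $r>0$ is the resource. A single species with diffusion rate $d$ has a unique positive steady state $\theta_d$.

For $N=2$ and constant $r$, the faster diffuser wins for every $\alpha>0$ \cite{LZ}; see \cite{Zhou} for unequal advection rates. For nonconstant $r$, Lam, Lou and Lutscher \cite{LLLu} gave criteria for evolutionarily stable diffusion rates when diffusion and advection are small and comparable. Two-species competition with decreasing $r$ was studied by Zhao and Zhou \cite{ZZ} and by Lou, Zhao and Zhou \cite{LZZ}. In a later survey, Lam, Liu and Lou proposed the following picture for $N=2$ and $(d_1,d_2)=(d,D)$.

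\begin{conjecture}[{\cite[Conjecture 2]{LLL}}]
Let $r$ be positive and decreasing. There is $\alpha^*>0$, independent of $d$ and $D$, with the following properties.
\begin{enumerate}
\item[(C1)] For $0<\alpha<\alpha^*$ there is $D^*(\alpha)>0$ such that $(0,\theta_D)$ is globally stable whenever $D=D^*$ and $d\ne D^*$.
\item[(C2)] For $\alpha\ge\alpha^*$, $(0,\theta_D)$ is globally stable whenever $D>d$.
\end{enumerate}
\end{conjecture}

Parts of our approach have parallels in a different model. Liu and Chen \cite{LC}, building on \cite{MCCL,Zhou}, analyzed competition in patchy landscapes with edge behavior. They showed that a strategy lying on one side of the ideal free distribution (IFD) produces a monotone steady state. They then excluded coexistence by following the signs of the spatial derivatives and applying weighted identities on truncated intervals. In \eqref{m} the IFD would require $\alpha/d=r'/r$, so for decreasing $r$ \emph{all} diffusion rates lie on one side of it. Monotonicity, sign analysis and truncated intervals also appear below, in Lemmas \ref{single}, \ref{nodal} and \ref{lyap}. Unless stated otherwise, we assume
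\begin{equation}\label{H}
r\in C^2([0,L]),\qquad r>0\quad\text{and}\quad r'<0\quad\text{on }[0,L].\tag{H}
\end{equation}
We prove the following.
\begin{enumerate}
\item[(i)] The conclusion of (C1) holds for all small $\alpha$, with
\begin{equation}\label{asy}
D^*(\alpha)=(1+o(1))\left(\frac{\alpha^2\sqrt{r(0)}}{2|r'(0)|}\right)^{2/3}\quad\text{as }\alpha\to0
\end{equation}
(Theorem \ref{weak}).
\item[(ii)] The conclusion of (C2) holds for $\alpha\ge\int_0^Lr$, and it holds for any number of species (Theorem \ref{strong}). The bound cannot be replaced by $a\int_0^Lr$ with $a<1$ (Proposition \ref{sharp}).
\item[(iii)] The conjecture itself is false. If $r=1+\eta g$ with $g'<0<g''$ and $\eta>0$ small, then both conclusions fail at some advection rates (Theorem \ref{false}).
\end{enumerate}

In the language of adaptive dynamics, (i) says that $D^*$ is a global evolutionarily stable strategy and a global neighborhood invader strategy, although it is not ideal free. Since $\alpha/D^*\to\infty$, it lies outside the regime of comparable rates treated in \cite{LLLu}. The point of (ii) is that $N$ is arbitrary; for $N=2$ it is close to the exclusion results of \cite{LZZ,ZZ}. When $N\ge3$ the system is not monotone. Known results without advection concern, for instance, clustered diffusion rates \cite{CL}, and multi-species systems with advection are considered in the recent preprint \cite{HZ} (of which we have seen only a part). Our Lyapunov functional starts from a weighted entropy of the kind used in \cite{CCL,NSW} and adds a correction built on truncated intervals. The use of logarithmic derivatives in river models follows \cite{LZ,Zhou}.

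Sect.~2 contains the invasion analysis and the counterexample, Sect.~3 treats the global dynamics, and Sect.~4 discusses the results. Standard facts are collected in the Appendix. Integrals without limits are over $(0,L)$, and $\bar h=\frac1L\int h$. We write $w^\pm=\max\{\pm w,0\}$ and
\[
r_0=r(0),\qquad r_L=r(L),\qquad \Lambda=\max_{[0,L]}\frac{|r'|}{r},\qquad \kappa=\frac{|r'(0)|}{r_0}.
\]

\section{Local dynamics and invasion analysis}
Let $\la(d,h)$ be the principal eigenvalue of
\begin{equation}\label{eig}
(d\phi'-\alpha\phi)'+h\phi=\la\phi\ \text{ in }(0,L),\qquad d\phi'=\alpha\phi\ \text{ at }x=0,L.
\end{equation}
It is given by
\begin{equation}\label{var}
\la(d,h)=\max_{0\neq\varphi\in H^1}\frac{\int h\varphi^2-d\int\big(\varphi'-\frac{\alpha}{2d}\varphi\big)^2}{\int\varphi^2}.
\end{equation}
For $(d_1,d_2)=(d,D)$, the state $(0,\theta_D)$ is asymptotically stable if $\la(d,r-\theta_D)<0$ and unstable if $\la(d,r-\theta_D)>0$. If $\phi>0$ solves \eqref{eig}, then $P=d\phi'/\phi$ solves
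\begin{equation}\label{ric}
P'=P(\alpha-P)/d-h+\la,\qquad P(0)=P(L)=\alpha.
\end{equation}
Conversely, every solution $(P,\la)$ of \eqref{ric} comes from the principal eigenpair.

\begin{definition}
A \emph{neutral state} is a nonzero nonnegative steady state $(u_1,u_2)$ of \eqref{m} with $N=2$ such that $\la(d_1,h)=\la(d_2,h)=0$, where $h=r-U$.
\end{definition}

Positive steady states are neutral, and so are semi-trivial states with zero invasion exponent. In particular $(0,\theta_d)$ is neutral when $d_1=d_2=d$. For a neutral state, let $P_i$ solve \eqref{ric} with $d=d_i$, and put
\[
w_i=P_i/d_i,\qquad q_i=\alpha-P_i,\qquad X=P_2-P_1,\qquad B=u_1/d_1+u_2/d_2 .
\]
Then $U>0$, $X(0)=X(L)=0$, and
\begin{gather}
P_i'=q_iw_i-h,\qquad u_i'=u_iw_i,\qquad h'=r'-u_1w_1-u_2w_2,\label{sys}\\
X'=q_2w_2-q_1w_1=\frac{\alpha-P_1-P_2}{d_1}X+\Big(1-\frac{d_2}{d_1}\Big)q_2w_2,\label{X}\\
P_2''=\frac{\alpha-2P_2}{d_2}P_2'-r'+BP_2-\frac{u_1X}{d_1}.\label{P2}
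\end{gather}

\begin{lemma}\label{escape}
In a neutral state there is no point at which $w_i\le-\Lambda$ and $P_i'\le0$ for both $i=1,2$.
\end{lemma}
\begin{proof}
Consider such a point. If $P_i'=0$ there, then $h=q_iw_i<0$, so $U>r$ and $P_i''=-h'\le\Lambda r-\Lambda U<0$. Hence both $P_i'$ are negative immediately to the right. The set of such points is closed, so it contains $L$. This contradicts $P_i(L)=\alpha$.
\end{proof}

\begin{lemma}\label{entry}
Consider a neutral state with $d_2\le d_1\le\alpha/\Lambda$. If $0\le P_1,P_2\le\alpha$ on $[0,y]$ and $P_2(y)\le\alpha/2$, then
\[
\int_0^yq_2w_2\ge\frac{\alpha^2}{72\sqrt{r_0d_2}}.
\]
\end{lemma}
\begin{proof}
We first show that $h_0:=h(0)\le6\alpha\sqrt{r_0/d_2}$. Suppose not. Since $h_0\le r_0$, we have $\alpha^2/d_2<h_0/36$. As long as $h\ge h_0/2$, \eqref{sys} gives $P_i'\le-h_0/4$. Thus $P_i\le\alpha$ and $U\le r_0$, so $h'\ge-2r_0\alpha/d_2$. These inequalities therefore persist up to $\min\{s,L\}$, where $s=h_0d_2/(4r_0\alpha)$. Since $P_i(L)=\alpha$, we get $s<L$. Then $P_i(s)\le\alpha-h_0s/4\le-\alpha\le-\Lambda d_i$, contradicting Lemma \ref{escape}.

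On $[0,y]$ the function $h$ decreases, so $q_2'\le h_0$. Hence
\[
h_0\int_0^yP_2q_2\ge\int_0^yP_2q_2q_2'\ge\int_0^{\alpha/2}q(\alpha-q)\,dq=\frac{\alpha^3}{12},
\]
and the result follows.
\end{proof}

We now turn to invasion of a well-mixed resident. Let $g\in C^2([0,L])$ satisfy $g'<0<g''$, and put
\[
R(x)=\int_0^x(g-\bar g),\qquad a_0=\int R^2\Big/\int R .
\]
The function $R$ is strictly concave and vanishes at $0$ and $L$. Let $\mu(b,a)$ be the principal eigenvalue of \eqref{eig} with $d=1/b$, $\alpha=a$ and $h=g-\bar g$.

\begin{lemma}\label{mu}
There is $a_1>a_0$ such that for each $a\in(a_0,a_1)$ there are $b_0,\hat b>0$ with $\mu(b_0,a)>0$ and $\mu(b,a)<0$ for $0<b\le\hat b$.
\end{lemma}
\begin{proof}
By \eqref{ric}, $q=a-P$ solves $q'=R'-\mu-bq(a-q)$ with $q(0)=q(L)=0$. At $b=0$ the solution is $(q,\mu)=(R,0)$. Shooting in $\mu$ and the implicit function theorem show that $(q,\mu)$ is smooth in $b$ near $0$. Integration gives
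\[
L\mu=-b\int q(a-q)=-b\int R(a-R)+O(b^2).
\]
So if $a>a_0$, then $\mu<0$ for small $b>0$. By continuity in $a$, it remains to find $b_0>0$ with $\mu(b_0,a_0)>0$.

Put $F(t)=t(a_0-t)$, so that $\int F(R)=0$. For $a=a_0$ we have $q=R-b\int_0^xF(R)+O(b^2)$, and therefore
\[
L\mu=b^2I+O(b^3),\qquad I=\iint_{x<y}F(R(x))F'(R(y))\,dx\,dy .
\]
We show that $I>0$. Define
\[
A(s,t)=F(s)F'(t)-F'(s)F(t)=(s-t)\big[(s-a_0)(t-a_0)+st\big].
\]
For $0\le t<R_m:=\max R$, let $x_-(t)<x_+(t)$ be the solutions of $R(x)=t$, and set
\[
J(t)=\iint_{x_-(t)<x<y<x_+(t)}A(R(x),R(y))\,dx\,dy,\qquad\Psi(t)=\int_{x_-(t)}^{x_+(t)}A(R(x),t)\,dx .
\]
Since $\int F(R)=0$, we have $J(0)=2I$. Moreover $J(t)\to0$ as $t\to R_m$, and $J'=(x_-'+x_+')\Psi$ because $A$ is antisymmetric. It suffices to prove two claims.

\emph{Claim 1:} $x_-'+x_+'<0$. Indeed, $R'(x_\pm(t))^2=2\int_t^{R_m}|g'(x_\pm(s))|\,ds$ and $|g'|$ is strictly decreasing. Hence $R'(x_-)>|R'(x_+)|$, while $x_\pm'=1/R'(x_\pm)$.

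\emph{Claim 2:} $\Psi>0$ on $(0,R_m)$. If $t\ge a_0$, then $A(s,t)>0$ for $s>t$. If $0<t<a_0$, then $A(s,t)<0$ for $0\le s<t$, so
\[
\Psi(t)\ge\int A(R,t)=F(t)\int(2R-a_0)>0 .
\]
The last step uses $a_0<R_m\le2\bar R$, where the second inequality follows from concavity.
\end{proof}

\begin{theorem}\label{false}
Let $g$ and $a\in(a_0,a_1)$ be as above, and let $N=2$, $r=1+\eta g$ and $\alpha=\eta a$. For all small $\eta>0$ the following statements hold.
\begin{enumerate}
\item[(i)] There are $d<D$ for which $(0,\theta_D)$ is unstable.
\item[(ii)] For every $D>0$ there is $d\ne D$ for which $(0,\theta_D)$ is not globally stable.
\end{enumerate}
Thus neither conclusion of the conjecture holds at this $\alpha$, and the conjecture is false.
\end{theorem}
\begin{proof}
By scaling, $\la(\eta/b,r-\bar r)=\eta\mu(b,a)$. Recall that $\theta_D\to\bar r$ as $D\to\infty$. With $d=\eta/b_0$ we get $\la(d,r-\theta_D)>0$ for all large $D$, which proves (i).

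If $D\ge\eta/\hat b$, then in the same way $\la(D,r-\theta_d)<0$ for all large $d$. So $(\theta_d,0)$ is asymptotically stable, and (ii) holds for such $D$.

Now let $D<\eta/\hat b$. Since $\Lambda=O(\eta)$, we have $\Lambda D\le\alpha$ once $\eta$ is small, uniformly in these $D$. Let $P,q,w$ be associated with $\theta_D$. By Lemma \ref{single}, $0<q\le2\alpha$ and $w\ge-\Lambda$ in $(0,L)$. By \eqref{sys}, $\int(r-\theta_D)=\int qw$. This is positive if $P\ge0$ everywhere. Otherwise we apply Lemma \ref{entry} with $d_1=d_2=D$ at the first zero of $P$, and obtain
\[
\int qw\ge\frac{\alpha^2}{72\sqrt{r_0D}}-2\alpha\Lambda L\ge c\eta^{3/2}-C\eta^2>0,
\]
with $c,C>0$ independent of $D$ and $\eta$. Since $\la(d,h)\to\bar h$ as $d\to\infty$, the state $(0,\theta_D)$ is unstable for large $d$.
\end{proof}

\begin{proposition}\label{sharp}
For each $a\in(0,1)$ there are $r$ satisfying \eqref{H}, $\alpha\ge a\int r$ and $d<D$ such that $(0,\theta_D)$ is unstable.
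\end{proposition}
\begin{proof}
Take $r=ne^{-nx}$, $\alpha=a$ and $0<d<a(1-a)L$. Then $\int r<1$. For $\varphi=e^{-ax/(2d)}$ and $h=r-\bar r$, the numerator in \eqref{var} is at least
\[
\int ne^{-nx}e^{-ax/d}\,dx-\frac d{aL}-a .
\]
This is positive for large $n$. Hence $\la(d,r-\theta_D)>0$ for large $D$.
\end{proof}

\section{Global dynamics}
Subsect.~\ref{s31} excludes neutral states for weak advection, and Subsect.~\ref{s32} constructs a Lyapunov functional for strong advection. The main results follow in Subsect.~\ref{s33}.

\subsection{Nonexistence of positive steady states}\label{s31}
We begin with the sign pattern of a neutral state. It is valid for every $\alpha>0$.

\begin{lemma}\label{nodal}
For a neutral state with $d_1>d_2$, there are points $0<x_1<x_0<x_2<L$ such that $X>0$ on $(0,x_0)$, $X<0$ on $(x_0,L)$, and:
\begin{enumerate}
\item[(i)] on $[0,x_1]$, $0\le P_1\le P_2\le\alpha$ and $h>0$, with $P_1(x_1)=0$;
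\item[(ii)] on $(x_1,x_0]$, $P_1<0$;
\item[(iii)] on $[x_0,x_2)$, $P_2<0$, $P_1<\alpha$, and $X$ is decreasing;
\item[(iv)] on $[x_2,L]$, $0\le P_2\le P_1\le\alpha$ and $h<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G=\{x:P_1\ge0,\ P_2\ge0\}$. Then $h'<0$ on $G$, and $G$ contains neighborhoods of $0$ and $L$. Suppose $y\in G$, $y<L$ and $h(y)\le0$. Then $h<0$ immediately to the right of $y$. While $h<0$, we have $P_i'>(q_i/d_i)P_i$, so both $P_i$ are positive and $h$ keeps decreasing. Hence $[y,L]\subset G$. Also $q_i'<-w_iq_i$ on $(y,L)$ and $q_i(L)=0$, so $q_i>0$ on $[y,L)$. In the same way, if $y\in G$, $y>0$ and $h(y)\ge0$, then $[0,y]\subset G$ and $q_i>0$ on $(0,y]$.

If $G=[0,L]$, the last term in \eqref{X} is nonnegative and not identically zero. This is incompatible with $X(0)=X(L)=0$. Therefore $G=[0,x_1]\cup[x_2,L]$ with $0<x_1<x_2<L$, and $h$ has the stated signs. By \eqref{X}, $X>0$ on $(0,x_1]$ and $X<0$ on $[x_2,L)$. Thus $P_1(x_1)=P_2(x_2)=0$. At a zero of $X$ in $(x_1,x_2)$ we have $P_1=P_2<0$, so $X'<0$. Hence there is exactly one such zero $x_0$.

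It remains to finish (iii). On $(x_0,x_2)$ we have $P_1<-X$, and \eqref{X} gives $X'<0$ wherever $P_1\le\alpha$. Since $-X(x_2)=P_1(x_2)<\alpha$, continuation to the left from $x_2$ gives $-X<\alpha$ and $X'<0$ on the whole interval.
\end{proof}

For the rest of this subsection, set
\[
\e=\alpha^{1/3},\qquad I_K=[\e^4/K,\,K\e^4],
\]
where $K>1$ is fixed. The positive constants $c,C$ and the required smallness of $\alpha$ depend only on $r$, $L$ and $K$.

Consider a neutral state with $d_1>d_2$ and $d_1\ge\e^4/K$. On $[0,x_1]$ we have $h\ge c(x_1-x)$ and $q_1'\ge h-\alpha^2/(4d_1)$. Since $q_1(x_1)=\alpha$, integration gives $x_1\le C\sqrt\alpha$. So $e^{\alpha x_1/d_1}\le2$ for small $\alpha$. By \eqref{X}, $(e^{\alpha x/d_1}X)'\ge(1-d_2/d_1)q_2w_2\ge0$ on $[0,x_1]$, whence
\begin{equation}\label{layer}
2X(x_1)\ge\max_{[0,x_1]}X,\qquad 2X(x_1)\ge\Big(1-\frac{d_2}{d_1}\Big)\int_0^{x_1}q_2w_2 .
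\end{equation}

\begin{lemma}\label{comp}
Suppose that a neutral state exists with $d_1>d_2$ and that one of $d_1,d_2$ lies in $I_K$. Then both lie in $[c\e^4,C\e^4]$.
\end{lemma}
\begin{proof}
\emph{Case 1: $d_1\in I_K$.} We may assume that $d_2\le d_1/2$ and $\Lambda d_1\le\alpha/2$. We claim that $X(x_1)\le\Lambda d_1$. If not, let $y\in(x_1,x_0)$ be the first point at which $X=\Lambda d_1$ or $w_2=-\Lambda$. At $y$ we have $P_1<0$ and $P_2<\alpha$. If $P_2(y)\ge0$, then $q_2w_2\ge0>q_1w_1$. If $P_2(y)<0$, then $q_1>q_2$ and $w_1<-\Lambda\le w_2<0$. In both cases $X'(y)>0$, which rules out $X(y)=\Lambda d_1$. So $w_2(y)=-\Lambda>w_1(y)$ and $P_1'(y)<P_2'(y)\le0$. This contradicts Lemma \ref{escape} and proves the claim.

Now $P_2(x_1)=X(x_1)\le\alpha/2$. Lemma \ref{entry} and \eqref{layer} give $\Lambda d_1\ge c\alpha^2/\sqrt{d_2}$, and hence $d_2\ge c\e^4$.

\emph{Case 2: $d_2\in I_K$.} We may assume that $d_1\ge6d_2$. Put
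\[
\kappa_1=\min|r'|,\qquad\delta=\min\Big\{1,\frac{\kappa_1}{8r_0}\Big\},\qquad m=\min\{d_1,\alpha\},\qquad\sigma=\frac{\delta m}8 .
\]
Let $y$ be the first point at which $X=\sigma$, and let $y=L$ if there is none. By Lemma \ref{nodal}, $P_1,P_2\le\alpha$ on $[0,y]$. Define
\[
\Theta(x)=2\alpha\big(e^{-\gamma x}+e^{-\gamma(y-x)}\big),\qquad\gamma^2=\frac{c_1}{2m},\qquad c_1=\min\Big\{\frac{\kappa_1}4,\frac{r_L}2\Big\}.
\]
We claim that
\begin{equation}\label{bar}
P_2\le\Theta-\delta d_2\quad\text{on }[0,y].
\end{equation}
This holds at the endpoints. If it fails, $P_2-\Theta+\delta d_2$ has a positive interior maximum. At that point
\[
-\delta d_2<P_2\le\alpha,\qquad\Theta\le2\alpha,\qquad|P_2'|\le\gamma\Theta,\qquad P_2''\le\gamma^2\Theta .
\]
By \eqref{sys}, $|h|\le2\alpha\gamma+2\alpha^2/d_2=O(\e)$ there, so $r_L/2\le U\le2r_0$. Using $U/d_1\le B\le U/d_2$ and $X\le\sigma$ in \eqref{P2}, we get
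\[
P_2''\ge-\frac{2\alpha\gamma}{d_2}\Theta+\kappa_1-4\delta r_0+\frac{r_L}{2d_1}\Theta\ge\Big(\frac{c_1}m-\frac{2\alpha\gamma}{d_2}\Big)\Theta>\gamma^2\Theta .
\]
The middle step uses $\kappa_1-4\delta r_0\ge\kappa_1\Theta/(4\alpha)$, and the last uses $m\alpha\gamma/d_2\le C\alpha^{1/6}$. This contradiction proves \eqref{bar}.

Next, $q_2w_2=\alpha w_2-P_2^2/d_2$. Where $P_1\ge0$ we have $q_1w_1\ge0$. Where $P_1<0$ we have $|P_1|\le\sigma+P_2^-$, so
\[
-q_1w_1\le\big(2\alpha\sigma+3\alpha P_2^-+P_2^2\big)/d_1 .
\]
Since $d_1\ge6d_2$, it follows from \eqref{X} and \eqref{bar} that on $[0,y]$
\[
X'\le\alpha w_2^+-\frac\alpha2w_2^-+\frac{2\alpha\sigma}{d_1}\le\frac{\alpha\Theta}{d_2}-\frac{\alpha\delta}4 .
\]
Therefore $X(y)\le C\e^2\sqrt m-\alpha\delta y/4$. Since $\e^2\sqrt m=o(\alpha)$ and $X(L)=0$, we cannot have $y=L$. So $\sigma\le C\e^2\sqrt m$, that is, $m\le C\e^4$. Hence $d_1=m\le C\e^4$.
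\end{proof}

Now let $d_1,d_2\in I_K$, in either order and possibly equal. We rescale by
\[
\xi=x/\e^2,\quad T=L/\e^2,\quad b_i=\e^4/d_i,\quad p_i=P_i/\alpha,\quad H=h/\e,\quad\cB=b_1u_1+b_2u_2 ,
\]
and use a dot for $d/d\xi$. Equations \eqref{sys} and \eqref{P2} become
\begin{gather}
\dot p_i=\e b_ip_i(1-p_i)-H,\qquad\dot u_i=\e b_iu_ip_i,\qquad\dot H=\e r'-b_1u_1p_1-b_2u_2p_2,\label{ssys}\\
\ddot p_2-\e b_2(1-2p_2)\dot p_2-\cB p_2=-\e r'-b_1u_1(p_2-p_1),\label{sp}
\end{gather}
where $r'$ is evaluated at $\e^2\xi$. Define $Z$ and $E$ by
\begin{equation}\label{Z}
\dot Z=p_2(1-p_2)+\e b_1(1-p_1-p_2)Z,\quad Z(T)=0,\qquad E(\xi)=e^{-\e b_1\int_0^\xi(1-p_1-p_2)} .
\end{equation}
By \eqref{X}, $p_2-p_1=\e(b_2-b_1)Z$. Consequently the number
\begin{equation}\label{S}
S:=-Z(0)=\int_0^TEp_2(1-p_2)\,d\xi
\end{equation}
vanishes whenever $b_1\ne b_2$. Finally, put
\[
\omega(\xi)=\e+e^{-c_0\xi}+e^{-c_0(T-\xi)},\qquad c_0^2=r_L/(4K).
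\]

\begin{lemma}\label{est}
For every neutral state with $d_1,d_2\in I_K$,
\[
|H|+|\dot p_i|+|Z|\le C,\qquad|p_i|\le C\omega,\qquad E\le Ce^{-\e b_1\xi}\quad\text{on }[0,T].
\]
\end{lemma}
\begin{proof}
\emph{Claim 1:} $|X|\le C\e^4$ and $-C\e^4\le P_i\le\alpha$.

If $d_1=d_2$, this is Lemma \ref{single}. By symmetry we may assume that $d_1>d_2$. On $[x_2,L]$, let $M(x)=\int_{x_2}^xP_2$. There $U>r$, so $-h'\ge r_LP_2/d_1$ and $M''=P_2'\ge-h\ge r_LM/d_1$. Multiplying by $M'\ge0$ and integrating gives $M\le\sqrt{d_1/r_L}\,M'\le C\alpha\e^2$. By \eqref{X}, $-X\le\alpha M(L)/d_2\le C\e^4$ on $[x_2,L]$. By Lemma \ref{nodal}, this bound holds on $[0,L]$.

At a negative minimum of $P_2$ we have $h<0$, so $U>r$. Then \eqref{P2} and $B\ge U/d_1$ give $|P_2|\le\Lambda d_1+\max X^-\le C\e^4$. Hence $w_2\ge-C$ everywhere.

Consider a point of $(x_1,x_0)$ at which $X<\alpha$ and $X'\le0$. There $P_2<\alpha$ and $q_2w_2\le q_1w_1<0$. So $P_2<0$, $q_2<q_1$ and $|w_1|\le|w_2|\le C$, and therefore $X\le|P_1|\le C\e^4$. Since $X(x_0)=0$, continuation to the left yields $X\le C\e^4$ on $[x_1,x_0]$. By \eqref{layer} such a bound also holds on $[0,x_1]$. Together with Lemma \ref{nodal}, this proves Claim 1.

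\emph{Claim 2:} the stated bounds hold.

By Claim 1, \eqref{ssys} and $U=r-\e H$, we have $|\dot H|\le C(1+|H|)$. By the mean value theorem applied to $p_2$, every unit interval contains a point at which $|H|\le C$. So $|H|\le C$ everywhere. It follows that $|\dot p_i|\le C$, $U=r+O(\e)$ and $2c_0^2\le\cB\le C$. Since $\ddot\omega\le c_0^2\omega$ and $|\dot\omega|\le c_0\omega$, comparison with multiples of $\omega$ gives the following implication:
\begin{equation}\label{mp}
\ddot y+O(\e)\dot y-(\cB+O(\e))y=O(\omega),\quad|y(0)|,|y(T)|\le1\quad\Longrightarrow\quad|y|\le C\omega .
\end{equation}
The right side of \eqref{sp} is $O(\e)$, so $|p_2|\le C\omega$, and then $|p_1|\le C\omega$. As $\e\int_0^T\omega\le C$, we get $E(\xi')/E(\xi)\le Ce^{-\e b_1(\xi'-\xi)}$ for $\xi'\ge\xi$. Solving \eqref{Z} backward from $T$ gives $|Z|\le C$.
\end{proof}

We shall integrate over two scales as follows. Suppose that $|F_\e|\le Ce^{-c\e\xi}\omega$ on $[0,T]$, and that $F_\e(\xi)\to F_{\rm in}(\xi)$ and $\e^{-1}F_\e(s/\e)\to F_{\rm out}(s)$ for all $\xi,s>0$. Splitting the integral at $\e^{-1/2}$ and $T/2$ and using dominated convergence, we obtain
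\begin{equation}\label{two}
\int_0^TF_\e\,d\xi\to\int_0^\infty F_{\rm in}\,d\xi+\int_0^\infty F_{\rm out}\,ds .
\end{equation}

\begin{lemma}\label{lim}
Consider neutral states along a sequence $\e\to0$ with $b_i\to\beta_i\in(0,\infty)$ and $u_1(0)\to fr_0$, where $f\in[0,1]$. Let $k^2=r_0\big(f\beta_1+(1-f)\beta_2\big)$, $k>0$. Then, locally uniformly in $\xi\ge0$ and $s>0$,
\[
p_i(\xi)\to e^{-k\xi},\qquad\frac{p_2(s/\e)}\e\to-\frac\kappa{\beta_2},\qquad Z(s/\e)\to\frac\kappa{\beta_1\beta_2}.
\]
Moreover,
\[
S\to\frac1{2k}-\frac\kappa{\beta_1\beta_2}.
\]
\end{lemma}
\begin{proof}
While $\e\xi$ is bounded, \eqref{ssys} and Lemma \ref{est} give $u_i(\xi)=u_i(0)+O(\e)$ and $E=e^{-\e b_1\xi}+O(\e)$. In particular $\cB\to k^2$ there. By \eqref{sp}, $p_2$ converges to the bounded solution of $\ddot p=k^2p$ with $p(0)=1$, and so does $p_1$.

On compact subsets of $\{s>0\}$, the functions $p_2(s/\e)/\e$ are bounded. By \eqref{Z}, the functions $Z(s/\e)$ are uniformly Lipschitz there. Along a subsequence they converge to a bounded function $Z_0$. If $s_\e\to s>0$, then by \eqref{sp} every limit of the translates $p_2(s_\e/\e+\cdot)/\e$ is a bounded solution on $\mathbb R$ of
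\[
\ddot p-k^2p=-r'(0)-\beta_1fr_0(\beta_2-\beta_1)Z_0(s).
\]
It is therefore the constant $\pi(s)=\big(r'(0)+\beta_1fr_0(\beta_2-\beta_1)Z_0(s)\big)/k^2$. Passing to the limit in \eqref{Z}, we find
\[
Z_0'=\pi+\beta_1Z_0=\frac{r_0}{k^2}\big(\beta_1\beta_2Z_0-\kappa\big)\quad\text{on }(0,\infty).
\]
Since $Z_0$ is bounded, $Z_0\equiv\kappa/(\beta_1\beta_2)$, and then $\pi\equiv-\kappa/\beta_2$. Finally, \eqref{S} and \eqref{two} give
\[
S\to\int_0^\infty e^{-k\xi}(1-e^{-k\xi})\,d\xi-\frac\kappa{\beta_2}\int_0^\infty e^{-\beta_1s}\,ds .\qedhere
\]
\end{proof}

\begin{theorem}\label{none}
For all small $\alpha$ there is $D^*(\alpha)$, satisfying \eqref{asy}, such that no neutral state exists for $(d_1,d_2)=(d,D^*)$ with any $d\ne D^*$.
\end{theorem}
\begin{proof}
Let $S_\e(b)$ be the number \eqref{S} for the state $(0,\theta_{\e^4/b})$ with $b_1=b_2=b$. It is continuous in $b$. By Lemma \ref{lim},
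\[
S_\e(b)\to\frac1{2\sqrt{r_0b}}-\frac\kappa{b^2}
\]
locally uniformly in $b>0$. The limit changes sign at its only zero $b_*=(2\kappa\sqrt{r_0})^{2/3}$. Hence we can choose $b^*(\e)\to b_*$ with $S_\e(b^*(\e))=0$. Put $D^*=\e^4/b^*(\e)$, so that \eqref{asy} holds.

Suppose that neutral states exist along a sequence $\e\to0$, with $b_2=b^*(\e)$ and $\tau:=b_1-b_2\ne0$. Then $S=0$. By Lemma \ref{comp}, applied after ordering the two rates, we may pass to a subsequence as in Lemma \ref{lim}, with $\beta_2=b_*$.

\emph{Claim 1:} $\beta_1=b_*$.

Lemma \ref{lim} gives $\beta_1b_*=2\kappa k$. Squaring and using $b_*^3=4\kappa^2r_0$, we see that $t=\beta_1/b_*$ satisfies $t^2=ft+1-f$. The only positive root is $t=1$. Thus $\tau\to0$, $k^2=r_0b_*$ and $1/(2k)=\kappa/b_*^2$.

Let $p,H^*,E^*$ be the quantities associated with $\theta=\theta_{D^*}$, and let $\nu=(p_2-p)/\tau$.

\emph{Claim 2:} $|\nu|\le C\omega$, $\ \nu(\xi)\to-\frac{fr_0}{2k}\xi e^{-k\xi}$, and $\nu(s/\e)/\e\to0$.

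We have $\cB-b_2\theta=b_2(U-\theta)+\tau u_1$ and $p_1=p_2+\e\tau Z$. By \eqref{ssys},
\[
U-\theta=-\e(H-H^*)=\tau\big(\e\dot\nu-\e^2b_2(1-p_2-p)\nu\big).
\]
Subtract the equations \eqref{sp} for $p_2$ and $p$, and divide by $\tau$. In view of Lemma \ref{est}, this gives
\[
\ddot\nu+O(\e)\dot\nu-(\cB+O(\e))\nu=u_1(p+\e b_1Z),\qquad\nu(0)=\nu(T)=0 .
\]
So $|\nu|\le C\omega$ by \eqref{mp}. For bounded $\xi$ the limit equation is $\ddot\nu-k^2\nu=fr_0e^{-k\xi}$. Its bounded solution vanishing at $0$ is the one stated. Near $\xi=s/\e$, the right side divided by $\e$ tends to $fr_0(-\kappa/b_*+\kappa/b_*)=0$ by Lemma \ref{lim}. The translation argument in the proof of that lemma gives $\nu(s/\e)/\e\to0$. This proves Claim 2.

Now $b_1(1-p_1-p_2)-b_2(1-2p)=\tau(1+O(\omega))$, and so
\[
E=E^*\exp\big(-\tau[\e\xi+O(\e+\e^2\xi)]\big).
\]
Hence $(E-E^*)/\tau$ is bounded by $Ce^{-c\e\xi}$. It tends to $0$ for fixed $\xi$, and to $-se^{-b_*s}$ at $\xi=s/\e$. Since $S=S_\e(b_2)=0$, \eqref{two} yields
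\begin{align*}
0&=\int_0^T\frac{E-E^*}\tau\,p(1-p)\,d\xi+\int_0^TE\,\nu\,(1-p_2-p)\,d\xi\\
&\to\frac\kappa{b_*}\int_0^\infty se^{-b_*s}\,ds-\frac{fr_0}{2k}\int_0^\infty\xi e^{-k\xi}(1-2e^{-k\xi})\,d\xi\\
&=\frac\kappa{b_*^3}-\frac{fr_0}{4k^3}=\frac\kappa{b_*^3}\Big(1-\frac f2\Big)>0 .
\end{align*}
This contradiction completes the proof.
\end{proof}

\subsection{A Lyapunov functional for $N$ species}\label{s32}
In this subsection we only need $r'\le0$ in place of $r'<0$. Let $d_i<d_N$ for $i<N$, and assume that
\begin{equation}\label{W}
\text{for each }i<N,\qquad\alpha\ge\int r\quad\text{or}\quad\alpha^2\ge4r_0d_i .
\end{equation}
Write $\theta=\theta_{d_N}$ and $\rho=e^{-\alpha x/d_N}\theta$. Then
\begin{equation}\label{rho}
d_N\rho''+\alpha\rho'+(r-\theta)\rho=0,\qquad\rho'(0)=\rho'(L)=0,\qquad\rho'<0\ \text{ in }(0,L),
\end{equation}
where the sign follows from Lemma \ref{single}. For $i<N$, let $Q_i$ solve
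\[
Q_i'=r-Q_i(\alpha-Q_i)/d_i,\qquad Q_i(0)=0 .
\]
Then $0\le Q_i<\alpha$ on $[0,L]$. Indeed, under the first condition in \eqref{W} we have $Q_i(x)<\int_0^xr$ for $x>0$, and under the second $\alpha/2$ is an upper solution. Define
\[
\psi_i(x)=\exp\Big(-\int_0^x\frac{Q_i}{d_i}\Big),\qquad\zeta_i(x)=\psi_i(x)\int_x^L\frac{|\rho'|}{\psi_i},\qquad m_i=\frac{d_N-d_i}{d_i},
\]
and
\[
V=\int\rho\Big(u_N-\theta-\theta\ln\frac{u_N}\theta\Big)+\sum_{i<N}\int(\rho+m_i\zeta_i)u_i\ \ge0 .
\]

\begin{lemma}\label{lyap}
Along nonnegative solutions of \eqref{m} with $u_N>0$,
\[
\frac{dV}{dt}\le-\int\rho(U-\theta)^2-\sum_{i<N}m_i\int|\rho'|(\alpha-Q_i)u_i .
\]
\end{lemma}
\begin{proof}
Integration by parts and \eqref{rho} give, for $i\le N$,
\[
\frac d{dt}\int\rho u_i=\int\rho u_i(\theta-U)-(d_N-d_i)\int|\rho'|(u_i)_x .
\]
The ratio $z=u_N/\theta$ satisfies $\rho\theta z_t=(d_N\rho\theta z_x)_x+\rho\theta(\theta-U)z$, with $z_x=0$ at $x=0,L$. Hence
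\[
\frac d{dt}\int\rho\theta\ln z=d_N\int\rho\theta\frac{z_x^2}{z^2}+\int\rho\theta(\theta-U).
\]
Combining these identities, we obtain
\begin{equation}\label{ent}
\frac d{dt}\int\rho(U-\theta\ln z)\le-\int\rho(U-\theta)^2-\sum_{i<N}m_id_i\int|\rho'|(u_i)_x .
\end{equation}

The functions $u_i(\cdot,t)$ need not be increasing, so we estimate the last term through truncated intervals. We have $d_i\psi_i''+\alpha\psi_i'+r\psi_i=0$ and $\psi_i'(0)=0$. Therefore, for $0<y<L$,
\[
\frac d{dt}\int_0^y\psi_iu_i=\psi_i(y)\big[d_i(u_i)_x-(\alpha-Q_i)u_i\big](y,t)-\int_0^y\psi_iu_iU .
\]
Drop the last integral, multiply by $|\rho'(y)|/\psi_i(y)$ and integrate in $y$. This gives
\[
\frac d{dt}\int\zeta_iu_i\le d_i\int|\rho'|(u_i)_x-\int|\rho'|(\alpha-Q_i)u_i .
\]
Multiplying by $m_i$ and adding to \eqref{ent} proves the lemma.
\end{proof}

\subsection{Main results}\label{s33}
Stability below refers to the supremum norm and to continuous nonnegative initial data.

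\begin{theorem}\label{strong}
Let $r\in C^2([0,L])$ be positive and nonincreasing, let $N\ge2$, and let $d_i<d_N$ for $i<N$. If \eqref{W} holds, in particular if $\alpha\ge\int r$, then $(0,\dots,0,\theta_{d_N})$ is stable and attracts every solution of \eqref{m} with $u_N(\cdot,0)\not\equiv0$.
\end{theorem}
\begin{proof}
Since $\frac d{dt}\int U\le r_0\int U-\frac1L(\int U)^2$, the total mass is bounded. Each $u_i$ is a subsolution of a linear equation with growth rate $r_0$, so $L^1$--$L^\infty$ smoothing bounds it uniformly. Parabolic estimates then give a H\"older bound on $[0,L]\times[2,\infty)$, which is uniform for bounded sets of initial data. Also $u_N>0$ for $t>0$.

By Lemma \ref{lyap}, the quantities $\int\rho(U-\theta)^2$ and $\int|\rho'|u_i$, $i<N$, are integrable in time. They are uniformly continuous, so they tend to zero. Since $|\rho'|>0$ in $(0,L)$, the H\"older bound yields $U\to\theta$ and $u_i\to0$ uniformly.

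If the initial data are close to $(0,\dots,0,\theta)$, then $V$ is small for all $t\ge0$, so the solution stays close in $L^1$. Interpolation with the H\"older bound for $t\ge2$, and continuous dependence for $t\le2$, give stability.
\end{proof}

\begin{theorem}\label{weak}
Assume \eqref{H} and let $N=2$. There is $\alpha_0>0$ such that for each $\alpha\in(0,\alpha_0)$ there is a unique $D^*(\alpha)>0$ with the following property: for every $d\ne D^*$ and $(d_1,d_2)=(d,D^*)$, the state $(0,\theta_{D^*})$ is globally asymptotically stable among solutions with $u_2(\cdot,0)\not\equiv0$. Moreover, \eqref{asy} holds, and
\[
\la(d,r-\theta_{D^*})<0<\la(D^*,r-\theta_d)\qquad\text{for all }d\ne D^* .
\]
\end{theorem}
\begin{proof}
Take $D^*$ from Theorem \ref{none}. For $d\ne D^*$ there is no positive steady state, and both eigenvalues in the statement are nonzero. So the continuous function $\ell(d)=\la(D^*,r-\theta_d)$ has constant sign on each of $(0,D^*)$ and $(D^*,\infty)$.

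For $d<\min\{D^*,\alpha^2/(4r_0)\}$, Theorem \ref{strong} shows that $(\theta_d,0)$ is not asymptotically stable. Thus $\ell>0$ on $(0,D^*)$. As $d\to\infty$, we have $\ell(d)\to\la(D^*,r-\bar r)$. Fix $\varphi\in H^1$ with $\int(r-\bar r)\varphi^2>0$. Since $D^*\to0$ and $\alpha^2/D^*\to0$ as $\alpha\to0$, \eqref{var} gives $\la(D^*,r-\bar r)>0$ for small $\alpha$. Thus $\ell>0$ on $(D^*,\infty)$ as well.

Property (A2) in the Appendix now gives global asymptotic stability and $\la(d,r-\theta_{D^*})<0$. Uniqueness holds because two different rates cannot each exclude the other.
\end{proof}

Table \ref{tab} collects the three regimes.
\begin{table}[ht]
\centering
\caption{Outcome of competition in model \eqref{m}.}\label{tab}
\vspace{4pt}
\begin{tabular}{lll}
\toprule
Resource & Advection & Outcome\\
\midrule
$r'<0$ & $\alpha$ small & $D^*$ excludes each other rate ($N=2$)\\
$r=1+\eta g$, $g'<0<g''$, $\eta$ small & $\alpha=\eta a$, $a_0<a<a_1$ & neither (C1) nor (C2)\\
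$r'\le0$ & $\alpha\ge\int r$ & the fastest wins (any $N$)\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}
The conjecture of \cite{LLL} describes weak and strong currents correctly, but not the passage between them. In a weak current, diffusion helps a species to refill a depleted upstream layer of width about $\sqrt D$, and it also carries individuals down the resource gradient. These effects are the two terms in the limit of $S$ in Lemma \ref{lim}. Their balance gives the exponent $4/3$, and it involves the resource only through $r(0)$ and $r'(0)$.

The intermediate regime of Theorem \ref{false} occurs for profiles as simple as $r=1+\eta e^{-x}$. There, a very fast resident resists all invaders except slow ones, which exploit the rich upstream reach. Each of those slow strategies can in turn be invaded by a very fast one, so no rate excludes all others.

As in \cite{LC}, the analysis depends on all strategies lying on one side of the IFD, and it does not cover nonmonotone resources. We also leave open the full classification at intermediate advection rates, the degenerate case $r'(0)=0$ of Theorem \ref{weak}, and whether $D^*$ excludes several competitors at once.

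\appendix
\section{Semi-trivial steady states}
We use the following standard facts for positive $r$ and fixed $\alpha>0$.
\begin{enumerate}
\item[(A1)] The positive steady state $\theta_d$ exists and is unique for every $d>0$. It depends continuously on $d$ in $C^2([0,L])$, and $\theta_d\to\bar r$ uniformly as $d\to\infty$. The eigenvalue $\la(d,h)$ is continuous in $d$, $\alpha$ and $h\in C([0,L])$, and $\la(d,h)\to\bar h$ as $d\to\infty$. See \cite{CC,LL}.
\item[(A2)] For $N=2$, \eqref{m} is a strongly monotone competitive system. If both semi-trivial states are linearly unstable, a positive steady state exists. If there is no positive steady state and one semi-trivial state is linearly unstable, the other is globally asymptotically stable. See \cite{HSW,LL,LM}.
\end{enumerate}
The next lemma is the counterpart for \eqref{m} of the monotonicity lemma in \cite{LC}. Bounds of this type go back to \cite{LZ,LZZ}.

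\begin{lemma}\label{single}
If $r'\le0$, then $P=d\theta_d'/\theta_d$ satisfies $-\Lambda d\le P<\alpha$ in $(0,L)$.
\end{lemma}
\begin{proof}
We have $P(0)=P(L)=\alpha$ and
\[
P''=(\alpha-2P)P'/d+|r'|+\theta_dP/d .
\]
So $P$ has no positive interior local maximum, which gives $P<\alpha$. At a negative minimum, \eqref{ric} gives $\theta_d>r$, and $P''\ge0$ gives $\theta_d|P|/d\le|r'|$. Hence $|P|\le\Lambda d$ there.
\end{proof}

\end{document}
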